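\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The Payne--Weinberger inequality beyond convexity]
{The Payne--Weinberger inequality beyond convexity:\\
sharp stability and the role of Minkowski's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paoli, Piscitelli and Trani proved that the spherical shell maximizes the first
Robin--Neumann eigenvalue of the $p$-Laplacian among convex sets with holes of given
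volume and outer perimeter. We prove a global quantitative form of this inequality, and
of its torsion analogue, with optimal exponents. The deficit controls the isoperimetric
deficit of the outer domain linearly, and the Fraenkel distance from the shell to the
power $2+\frac1{p-1}$. The holes are arbitrary and the outer domain need not be convex:
it may be simply connected in $\R^2$, mean convex in $\R^3$, or outward minimizing in
$\R^n$. We also show that the inequality fails for star-shaped domains in every
dimension $n\ge3$, and that its validity for all mean convex domains of $\R^n$ is
equivalent to Minkowski's inequality for such domains.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, $m=n-1$, $\sigma=\mathcal H^m(\Sp)$, $1<p<\infty$ and $p'=p/(p-1)$.
Throughout, we assume
\[
\text{either}\quad q=p,\ \ \beta\in(-\infty,\infty]\setminus\{0\},
\qquad\text{or}\quad 1\le q<p,\ \ \beta\in(0,\infty].
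\]
Let $D\subset\R^n$ be a bounded Lipschitz domain, let $K\subset D$ be any compact set
(the holes, possibly empty), and put $\Omega=D\setminus K$. Define
\[
\lambda(\Omega)=\inf_{0\ne w\in W^{1,p}(\Omega)}\frac{\mathcal E(w)}{\|w\|_{L^q(\Omega)}^p},
\qquad
\mathcal E(w)=\int_\Omega|\nabla w|^p+\beta\int_{\partial D}|w|^p .
\]
If $\beta=\infty$, the boundary term is dropped and $w=0$ on $\partial D$. For $q=p$ this
is the first eigenvalue of the $p$-Laplacian with a Robin (or Dirichlet) condition on
$\partial D$ and a Neumann condition on the holes. For $q=1$ it is the reciprocal of the
$p$-torsional rigidity.

Let $A=\{a<|x|<R\}$ be the shell with
\begin{equation}\label{constraints}
P(B_R)=P(D),\qquad |A|=|\Omega|,
\end{equation}
where $P$ is the perimeter. It exists by the isoperimetric inequality. We have $a>0$
unless $D$ is a ball and $|K|=0$, a trivial case that we exclude. We study the inequality
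\begin{equation}\label{PW}
\lambda(\Omega)\le\lambda(A).
\end{equation}

\subsection{Previous results}
Payne and Weinberger \cite{PW} proved \eqref{PW} for $n=p=q=2$ and $\beta>0$, with no
convexity assumption. See \cite{FK} for their method when $\beta<0$, and \cite{AA} for
$p\neq2$. Paoli, Piscitelli and Trani \cite{PPT} proved \eqref{PW} in all dimensions for
\emph{convex} $D$ and $q\in\{1,p\}$. Anoop and Ghosh \cite{AG} treated $1\le q\le p$ for
convex $D$ and $\beta=\infty$. Vikulova \cite{V} treated certain nonconvex domains of
revolution in $\R^3$, for $p=q=2$ and $\beta<0$.

These proofs rest on a perimeter bound for inner parallel sets, \eqref{S} below.
Zhao \cite{Z} recently proved this bound for strictly outward minimizing hulls, and used
it to show that for $p=2$, $\beta<0$ the ball maximizes the first Robin eigenvalue among
all Lipschitz sets of given perimeter. The non-quantitative inequality \eqref{PW} for such
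hulls follows by combining \cite{Z} with the argument of \cite{PPT}.

The best stability result for \eqref{PW} known to us is due to Cito, Paoli and Piscitelli
\cite{CPP}. It concerns $p=q=2$, $\beta<0$ and convex $D$, and it is local: either $D$ is
nearly spherical, or the hole is convex and nondegenerate and the deficit is small. The
hole is measured by a weighted integral involving the test function, and is compared with
an inner parallel set of $D$. See \cite{C} for this approach with general $p$ and
$\beta<0$.

We shall use Minkowski's inequality
\begin{equation}\label{M}
\int_{\partial E}H\ \ge\ m\,\sigma^{1/m}P(E)^{1-1/m},
\end{equation}
where $H$ is the sum of the principal curvatures. For smooth mean convex $E\subset\R^3$ it
was proved very recently by Fogagnolo and Mazzieri \cite[Corollary 1.2]{FM} and by Li and
Li \cite[Corollary 1.2]{LL}; see also \cite{MW}. For mean convex domains in dimension
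$n\ge4$ it is open \cite{FM}.

\subsection{New results}
Put $d=\dist(\cdot,\R^n\setminus D)$. We call $D$ \emph{mean convex} if $\Delta d\le0$ in
$D$ in the sense of distributions. For $C^2$ domains this is equivalent to $H\ge0$
\cite{LLL}. We call a bounded set $E$ of finite perimeter \emph{outward minimizing} if
$P(E)\le P(F)$ for every bounded $F\supset E$. Convex sets are outward minimizing. Mean
convex domains need not be: a thin tube around a coiled arc in the unit ball of $\R^3$ can
be mean convex and have arbitrarily large perimeter. Set
\[
\delta(D)=|B_R|-|D|\ge0,\qquad
\alpha(\Omega)=\min_{y\in\R^n}|\Omega\,\triangle\,(A+y)| .
\]

\begin{theorem}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $n=2$ and $D$ is simply connected;
\item[(b)] $n=3$ and $D$ is mean convex;
\item[(c)] $n\ge3$ and $D$ is outward minimizing;
\item[(d)] $n\ge3$, and $D$ is mean convex and contained in a ball of perimeter $P(D)$.
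\end{enumerate}
Then, for every compact $K\subset D$,
\begin{equation}\label{stab}
\lambda(A)-\lambda(\Omega)\ \ge\ c\,\Big(\delta(D)+\alpha(\Omega)^{2+\frac1{p-1}}\Big),
\end{equation}
where $c>0$ depends only on $n,p,q,\beta,a,R$. In particular \eqref{PW} holds, and equality
forces $\Omega$ to be a translate of $A$ up to a null set.
\end{theorem}

Note that $2+\frac1{p-1}=1+p'$. Both exponents in \eqref{stab} are optimal, already in the
class of \cite{PPT}. For the Laplacian the sharp power of the asymmetry is therefore $3$,
rather than the usual $2$.

\begin{theorem}\label{sharp}
Fix $n,p,q,\beta,a,R$. For small $\tau>0$ there are two families of sets
$\Omega=D\setminus K$ satisfying \eqref{constraints}, as follows.
\begin{enumerate}
\item[(i)] $D=B_R$, $K$ is diffeomorphic to a closed ball, $\alpha(\Omega)\ge c\tau$, and
$\lambda(A)-\lambda(\Omega)\le C\tau^{1+p'}$.
\item[(ii)] $D$ and $K$ are convex, $\delta(D)\ge c\tau^2$, and
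$\lambda(A)-\lambda(\Omega)\le C\tau^2$.
\end{enumerate}
\end{theorem}

Some hypothesis on $D$ is needed when $n\ge3$. In contrast with the comparison with the
ball in \cite{Z}, this is so even for $\beta<0$.

\begin{theorem}\label{nec}
Let $n\ge3$ and $q=p$, and fix $\beta$. If a smooth bounded domain $D$ violates \eqref{M},
then there is $K\subset D$, diffeomorphic to $\overline D$, with
$\lambda(D\setminus K)>\lambda(A)$. In particular, \eqref{PW} fails for some smooth
star-shaped $D$, arbitrarily $C^1$-close to a ball, with one hole diffeomorphic to a ball.
\end{theorem}

\begin{corollary}\label{equiv}
Let $n\ge3$ and $q=p$, and fix $\beta$. The following are equivalent.
\begin{enumerate}
\item[(1)] \eqref{M} holds for all smooth bounded mean convex domains in $\R^n$.
\item[(2)] \eqref{stab} holds for all mean convex Lipschitz $D\subset\R^n$ and all $K$.
\item[(3)] \eqref{PW} holds for all smooth mean convex $D\subset\R^n$ and all $K$.
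\end{enumerate}
\end{corollary}

To our knowledge, \eqref{stab} is new even for convex $D$, and even in the planar setting
of \cite{PW}. In cases (b) and (d), inequality \eqref{PW} is itself new. Case (b) is the only
place where we rely on the recent preprints \cite{FM,LL}. We do not settle the general mean
convex case for $n\ge4$; Corollary~\ref{equiv} identifies it with the open Minkowski problem.
The constant $c$ is obtained by compactness and is not explicit.

The test function of \cite{PW,PPT}, a function of $d$, cannot give \eqref{stab} by itself.
In the plane, its Rayleigh quotient equals $\lambda(A)$ on every thin collar of constant
width along a smooth closed curve. We therefore perturb it. This yields an approximate
elliptic equation for $d$, which we play against the eikonal equation $|\nabla d|=1$.

\section{Inner parallel sets}

Write $D_t=\{d>t\}$. We use the following standard facts. We have $|\nabla d|=1$ a.e.\ in
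$D$, so $|\{d=t\}|=0$ for $t>0$. In $D_t$ we have $\nabla^2d\le t^{-1}I$ in the sense of
distributions. Since $D$ is Lipschitz, its inner Minkowski content is its perimeter
\cite{ACV}, so by the coarea formula
\begin{equation}\label{content}
\frac1t\int_0^tP(D_s)\,ds=\frac{|D\setminus D_t|}{t}\longrightarrow P(D)=\sigma R^m
\qquad(t\downarrow0).
\end{equation}

\begin{proposition}\label{nagy}
In each of the cases {\rm(a)--(d)},
\begin{equation}\label{S}
P(D_t)\le\sigma(R-t)_+^m\qquad\text{for a.e. }t>0 .
\end{equation}
The same holds for every mean convex $D\subset\R^n$ if statement {\rm(1)} of
Corollary~\ref{equiv} holds in $\R^n$.
\end{proposition}

Case (a) is Sz.-Nagy's inequality $P(D_t)\le(P(D)-2\pi t)_+$ \cite{N}. Case (c) is
essentially \cite[Proposition 2.4]{Z}; we give a different proof. The main point is the
following smoothing, which preserves mean convexity. Exponentiating the distance is a device
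familiar from the theory of $p$-convex domains; cf.\ \cite{HL}.

\begin{lemma}\label{smooth}
Let $D$ be mean convex and $0\le\zeta\in C_c^1(0,\infty)$. For small $h>0$ there are smooth
functions $d_h$ with $|d_h-d|\le h$ and the following properties. For a.e.\ $t\in\supp\zeta$,
the set $D_{h,t}=\{d_h>t\}$ is empty or has smooth boundary with $H\ge0$. Moreover,
\begin{equation}\label{limsup}
\limsup_{h\to0}\int\zeta(t)\Big(\int_{\partial D_{h,t}}H\Big)dt\le\int\zeta'(t)P(D_t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Choose $t_0>0$ with $\supp\zeta\subset(2t_0,\infty)$. By semiconcavity, in $D_{t_0}$ we have
$-\nabla^2d=M\,dx+S$, where $M\ge-t_0^{-1}I$ is locally integrable and $S$ is a singular,
positive semidefinite matrix measure. Since $-M$ is the approximate differential of the unit
field $\nabla d$, we have $M\nabla d=0$ a.e. Mean convexity gives $\tr M\ge0$.

For a unit vector $e$, write $\tr_eX=\tr X-Xe\cdot e$ for the trace of $X$ on $e^\perp$.
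Decompose $e=\cos\vartheta\,\nabla d+\sin\vartheta\,e'$ with $e'$ a unit vector orthogonal to
$\nabla d$. With $k=m/t_0$,
\[
\tr_eM=\cos^2\vartheta\,\tr M+\sin^2\vartheta\,\tr_{e'}M
\ \ge\ -k\sin^2\vartheta=-k\tr_e(\nabla d\otimes\nabla d).
\]
The function $\phi=e^{-kd}$ satisfies
\begin{equation}\label{hess}
\nabla^2\phi=k\phi\,(M+k\nabla d\otimes\nabla d)\,dx+k\phi\,S .
\end{equation}
Hence $\tr_e\nabla^2\phi\ge0$ in $D_{t_0}$ for every constant unit vector $e$.

Let $\phi_h$ be the standard mollification of $\phi$ at scale $h<t_0/2$, and put
$d_h=-k^{-1}\log\phi_h$. Then $|d_h-d|\le h$, and $\tr_e\nabla^2\phi_h\ge0$ on
$\{d_h>2t_0\}$ for every $e$. By Sard's theorem almost every level of $d_h$ is regular. On a
regular level $t>2t_0$ the outer normal is $\nu_h=\nabla\phi_h/|\nabla\phi_h|$, and
\[
H\,|\nabla d_h|=\frac{\tr_{\nu_h}\nabla^2\phi_h}{k\phi_h}\ge0 .
\]
By the coarea formula, the integral on the left of \eqref{limsup} equals
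\[
\int_{\{\nabla\phi_h\ne0\}}\frac{\zeta(d_h)}{k\phi_h}\,\tr_{\nu_h}\nabla^2\phi_h\,dx .
\]
Split $\nabla^2\phi_h$ according to \eqref{hess}. The mollified absolutely continuous part
converges in $L^1_{\rm loc}$, and $\nu_h\to-\nabla d$ a.e. So its contribution tends to
$\int\zeta(d)\tr M\,dx$. The mollified singular part is positive semidefinite, so we may bound
$\tr_{\nu_h}$ by the full trace. Its contribution then has upper limit at most
$\int\zeta(d)\,d(\tr S)$. The sum of these two quantities is
\[
\langle-\Delta d,\zeta(d)\rangle=\int_D\zeta'(d)\,dx=\int\zeta'(t)P(D_t)\,dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nagy} for $n\ge3$]
Put $\Pi(t)=P(D_t)$. Since $D_{t+h}\subset D_{h,t}\subset D_{t-h}$, both $D_{h,t}$ and
$D_{t+h}$ converge to $D_t$ in measure as $h\to0$.

Suppose that $D$ is mean convex and that \eqref{M} holds for smooth mean convex domains. By
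\cite{FM,LL} this includes case (b). Since $x\mapsto x^{1-1/m}$ is subadditive, \eqref{M} also
holds for the possibly disconnected sets $D_{h,t}$. Lemma~\ref{smooth}, lower semicontinuity
of perimeter and Fatou's lemma give
\begin{equation}\label{ode}
\Pi'\le-m\sigma^{1/m}\,\Pi^{1-1/m}\qquad\text{in }\mathcal D'(0,\infty).
\end{equation}
So $\Pi$ has a nonincreasing representative, and $\Pi(0+)=\sigma R^m$ by \eqref{content}.
The nonincreasing function $(\Pi/\sigma)^{1/m}$ has derivative at most $-1$ almost everywhere
on the set where it is positive. This gives \eqref{S}.

In case (d) we may assume $D\subset B_R$, so that $D_{h,t}\subset B_{R-t+h}$. Then
\[
mP(D_{h,t})=\int_{\partial D_{h,t}}H\,x\cdot\nu\le(R-t+h)\int_{\partial D_{h,t}}H .
\]
As before, $\Pi'\le-m\Pi/(R-t)$ in $\mathcal D'(0,R)$, which gives \eqref{S}.

In case (c) we first check that each $D_t$ is outward minimizing, as in
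\cite[Lemma 2.1]{Z}. By submodularity of perimeter, $E$ is outward minimizing if and only if
$P(E\cap F)\le P(F)$ for all bounded $F$. This property passes to finite intersections, and
by lower semicontinuity to countable ones. Up to a null set,
$D_t=\bigcap_{y\in\mathbb Q^n\cap B_t}(\overline D-y)$, which proves the claim.

Next, for $0\le\varphi\in C_c^\infty(D)$ and $s>0$ we have $\{d+s\varphi>t\}\supset D_t$. So
the coarea formula gives $\int|\nabla(d+s\varphi)|\ge\int|\nabla d|$. Differentiating at $s=0$
yields $\int\nabla d\cdot\nabla\varphi\ge0$. Thus $D$ is mean convex and Lemma~\ref{smooth}
applies.

Finally, by \cite[Theorem 1.1]{AFM}, every smooth bounded open set $E\subset\R^n$, $n\geq3$,
satisfies
\[
\int_{\partial E}|H|\ge m\sigma^{1/m}P(E^*)^{1-1/m},
\]
where the bounded set $E^*\supset E$ is its strictly outward minimizing hull. For $E=D_{h,t}$
we have $E^*\supset D_{t+h}$, hence $P(E^*)\ge P(D_{t+h})$. So \eqref{ode} holds again.
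\end{proof}

\section{Two consequences of the variational principle}\label{sec:var}

In this section and the next, the only assumption on the Lipschitz domain $D$ is \eqref{S}.
Constants $c,C>0$ depend only on $n,p,q,\beta,a,R$ unless stated otherwise. We write
\[
r=|x|,\qquad \Lambda=\lambda(A),\qquad \e=\Lambda-\lambda(\Omega).
\]

\subsection{The radial profile}
For $w\in W^{1,p}(A)$ consider the average
\begin{equation}\label{avg}
f(s)=\Big(\frac1\sigma\int_{\Sp}|w(s\theta)|^q\,d\theta\Big)^{1/q}.
\end{equation}
Then $f(r)$ has the same $L^q$ norm as $w$. By the triangle and H\"older inequalities,
$|f'|^p$ and $f^p$ are at most the spherical means of $|\partial_rw|^p$ and $|w|^p$. In the
second bound equality holds if $q=p$, and so whenever $\beta<0$. Hence $\Lambda$ is the minimum
of a one-dimensional problem. It is attained at some $v\ge0$, and it has the sign of $\beta$.

Put $I_0=\int_Av(r)^q\,dx$, $\kappa=\Lambda I_0^{p/q-1}$ and $F=|v'|^{p-2}v'$. The
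Euler--Lagrange equation, together with the Neumann condition at $a$, reads
\begin{equation}\label{EL}
s^mF(s)=-\kappa\int_a^st^mv(t)^{q-1}\,dt ,
\end{equation}
where $v^{0}=1$. If $\kappa>0$, then $v$ is nonincreasing, so $v(a)>0$. If $\kappa<0$, then
$q=p$ and $0\le v'\le Cv$, so again $v(a)>0$. Normalize $v(a)=1$ and extend $v$ by $1$ to the
left of $a$.

By \eqref{EL}, $|F(s)|\ge c(s-a)$. So $v$ is strictly monotone, positive and smooth on $(a,R)$,
and $\kappa(1-v^q)\ge0$. Therefore
\begin{equation}\label{W}
W(s):=|v'(s)|^p+\frac pq\,\kappa\,\big(1-v(s)^q\big)\ \ge\ c\,(s-a)_+^{p'}\qquad(s\le R),
\end{equation}
and $W(s)=0$ for $s\le a$.

\subsection{The basic estimate}
Put $\rho=R-d$ on $\R^n$, and set
\[
E_s=\{\rho<s\},\qquad g(s)=\sigma s^m-P(E_s)\qquad(0<s\le R).
\]
Thus $E_R=D$. Condition \eqref{S} gives $\rho\ge0$ and $g\ge0$ a.e. By the coarea formula,
\begin{equation}\label{vol}
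|B_s|-|E_s|=\int_0^sg,\qquad \delta(D)=\int_0^Rg .
\end{equation}
For admissible $w$ define
\[
Q(w)=\mathcal E(w)-\Lambda I_0^{p/q}-\frac pq\,\kappa\Big(\int_\Omega|w|^q-I_0\Big).
\]
The function $t\mapsto\Lambda t^{p/q}$ is convex, because $\Lambda>0$ or $q=p$. Hence
\begin{equation}\label{Q}
Q(w)\ \ge\ \mathcal E(w)-\Lambda\|w\|_{L^q(\Omega)}^p\ \ge\ -\e\,\|w\|_{L^q(\Omega)}^p .
\end{equation}

\begin{lemma}\label{basic}
Let $w_0=v(\rho)$. Then $Q(w_0)\le0$, $\e\ge0$, and
\begin{equation}\label{loss}
\int_K(\rho-a)_+^{p'}\,dx+\int_a^R(s-a)^{p'}g(s)\,ds\le C\e .
\end{equation}
\end{lemma}

\begin{proof}
The number $\Lambda I_0^{p/q}$ is the energy of $v(r)$ on $A$. By \eqref{constraints}, the
boundary terms and the constant term of $W$ cancel, and we get
\[
Q(w_0)=\int_\Omega W(\rho)-\int_AW(r)=-\int_KW(\rho)-\int_a^RWg .
\]
Now use \eqref{W}, \eqref{Q} and $0<\|w_0\|_{L^q(\Omega)}\le C$.
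\end{proof}

This already proves \eqref{PW}. The next lemma says that $\rho$ almost solves
$\Delta\rho=m/\rho$, regardless of the holes.

\begin{lemma}\label{residual}
Let $J\subset(a,R)$ be a compact interval. Let $\psi$ be a Lipschitz function on $\R^n$ that
vanishes outside $\{\rho\in J\}$, with $\|\psi\|_{W^{1,\infty}}\le L$. Then
\[
\mathcal R(\psi):=\int_D\Big(\nabla\rho\cdot\nabla\psi+\frac m\rho\,\psi\Big)
\qquad\text{satisfies}\qquad
|\mathcal R(\psi)|\le C_{J,L}\big(\e+\sqrt\e\,\|\psi\|_{H^1}\big).
\]
\end{lemma}

\begin{proof}
Here constants may depend on $J$ and $L$. Put $\varphi=\psi/F(\rho)$, extended by zero. On
$\{\rho\in J\}$, both $w_0$ and $|\nabla w_0|=|v'(\rho)|$ lie between positive constants. So
there is $t_0>0$ such that, for $|t|\le t_0$, Taylor's formula gives
\[
Q(w_0+t\varphi)\le Q(w_0)
+pt\int_\Omega\big(F(\rho)\nabla\rho\cdot\nabla\varphi-\kappa v(\rho)^{q-1}\varphi\big)
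+Ct^2\|\psi\|_{H^1}^2 .
\]
By \eqref{EL}, $F'+mF/s=-\kappa v^{q-1}$. Since $|\nabla\rho|=1$, the integrand equals
$\nabla\rho\cdot\nabla\psi+m\psi/\rho$. Its integral over $K$ is at most
$C|K\cap\{\rho\in J\}|\le C\e$ in absolute value, by \eqref{loss}.

We also have $Q(w_0)\le0$, and $Q(w_0+t\varphi)\ge-C\e$ by \eqref{Q}. Using both signs of $t$,
we obtain
\[
|\mathcal R(\psi)|\le C\e/t+Ct\|\psi\|_{H^1}^2\qquad(0<t\le t_0).
\]
Optimizing over $t\in(0,t_0]$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We prove \eqref{stab} for every $D$ satisfying \eqref{S}. By Proposition~\ref{nagy} this
suffices. If the claim fails, there are sets $\Omega_j$ satisfying \eqref{constraints} and
\eqref{S} with
\begin{equation}\label{contra}
\e_j<\frac1j\big(\delta_j+\alpha_j^{1+p'}\big).
\end{equation}
Since $\delta_j$ and $\alpha_j$ are bounded, $\e_j\to0$. We pass to subsequences freely and
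always take $j$ large. Denote the outer domains by $D^j$.

\subsection*{Step 1: after translations, $\rho_j\to\min\{r,R\}$ uniformly on $\R^n$}
Put $b=(a+R)/2$. By \eqref{loss} the set $\{\rho_j<b\}$ is nonempty, so we may assume
$\rho_j(0)<b$. The $1$-Lipschitz functions $\rho_j$ converge locally uniformly to some
$\rho_\infty$ with values in $[0,R]$. By Fatou's lemma, $|\{\rho_\infty<R\}|\le|B_R|$. Hence the
open set $O=\{a<\rho_\infty<R\}$ is nonempty.

Locally in $O$ the $\rho_j$ are uniformly semiconvex. So their gradients converge a.e., and
$|\nabla\rho_\infty|=1$ in $O$. Lemma~\ref{residual} gives $\Delta\rho_\infty=m/\rho_\infty$ in
$O$, so $\rho_\infty$ is smooth there. Differentiating $|\nabla\rho_\infty|^2=1$ gives
\[
\nabla^2\rho_\infty\,\nabla\rho_\infty=0,\qquad
|\nabla^2\rho_\infty|^2=-\nabla\rho_\infty\cdot\nabla\Delta\rho_\infty
=\frac m{\rho_\infty^2}=\frac{(\Delta\rho_\infty)^2}m .
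\]
This is the equality case of the Cauchy--Schwarz inequality on $(\nabla\rho_\infty)^\perp$.
Therefore $\rho_\infty\nabla^2\rho_\infty=I-\nabla\rho_\infty\otimes\nabla\rho_\infty$, that is,
$\nabla(\rho_\infty\nabla\rho_\infty)=I$.

On each component of $O$ we thus have $\rho_\infty\nabla\rho_\infty=x-y$ for some $y$, and so
$\rho_\infty=|x-y|$. The component is then open and relatively closed in $A+y$, hence equal to
$A+y$. Translate so that one component is $A$. No translate of $A$ fits in $B_a$, so $O$ does
not meet $B_a$. By continuity, $\rho_\infty\le a$ in $B_a$.

Thus $\rho_\infty<R$ in $B_R$, and every $B_t$ with $t<R$ is eventually contained in $D^j$. It
follows that $\rho_\infty(0)=0$. Since $\rho_\infty$ is $1$-Lipschitz and equals $R$ on
$\partial B_R$, we get $\rho_\infty=r$ in $B_R$. As $|D^j|\le|B_R|$, we also get
$|D^j\setminus B_R|\to0$. For $x\notin B_R$, at least half of the ball $B_{d_j(x)}(x)$ lies in
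$D^j\setminus B_R$. So $d_j\to0$ uniformly outside $B_R$, which completes Step 1.

\subsection*{Step 2: centering}
Let $U_j=\{a/2<\rho_j<b\}$ and $U_\infty=\{a/2<r<b\}$. Let $y_j$ minimize
$\int_{U_j}(\rho_j-|x-y|)^2dx$ over $|y|\le a/8$. By Step 1 the minimum tends to zero. So any
limit point $y$ of $(y_j)$ satisfies $|x-y|=|x|$ on $U_\infty$, and hence $y_j\to0$. Translate
so that $y_j=0$. The conclusion of Step 1 still holds.

We now drop the index $j$ where possible, and put
\[
u=\rho-r,\qquad \eta=\sup_{\{\rho\le b\}}|u|\to0,\qquad
N^2=\int_U\big(u^2+|\nabla u|^2\big).
\]
Minimality in $y$ gives
\begin{equation}\label{orth}
\int_Uu\,\frac xr\,dx=0 .
\end{equation}
Since $|\nabla\rho|=|\nabla r|=1$, almost everywhere in $D$ we have
\begin{equation}\label{eik}
|\nabla u|\le2,\qquad \partial_ru=-\tfrac12|\nabla u|^2,\qquad
\partial_r\rho=1-\tfrac12|\nabla u|^2 .
\end{equation}

\subsection*{Step 3: four inequalities}
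Fix a nondegenerate compact interval $J\subset(a,b)$ and put $V=\{\rho\in J\}$. We claim that
\begin{align}
\int_U|\nabla u|^2&\le C\delta+C\int_Uu^2,\label{i1}\\
\delta&\le C\e+C\int_V|\nabla u|^2,\label{i2}\\
\int_V|\nabla u|^2&\le C\int_Uu^2+C\big(\e+\sqrt\e\,N\big),\label{i3}\\
\int_Uu^2&\le C\int_Vu^2+C\eta N^2.\label{i4}
\end{align}

For a.e.\ $s\in(a/2,b)$, the reduced boundary of $E_s$ agrees $\mathcal H^m$-a.e.\ with
$\{\rho=s\}$, and its outer normal is $\nabla\rho$. By \eqref{eik} and the divergence theorem
for the field $x/r$,
\[
\frac12\int_{\{\rho=s\}}|\nabla u|^2=P(E_s)-\int_{E_s}\frac mr .
\]
Using $\int_{B_s}m/r=\sigma s^m$ and \eqref{vol}, we rewrite this as
\begin{equation}\label{level}
\frac12\int_{\{\rho=s\}}|\nabla u|^2+g(s)=\Gamma(s)+\frac ms\int_0^sg,
\qquad
\Gamma(s):=\int(\mathbf 1_{E_s}-\mathbf 1_{B_s})\Big(\frac ms-\frac mr\Big)\ge0 .
\end{equation}
Away from the origin, the field
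\[
X=\frac x{r^{n}}\int_s^rt^m\Big(\frac ms-\frac mt\Big)dt
\]
has divergence $m/s-m/r$. It vanishes on $\partial B_s$, and $|X|\le C(r-s)^2=Cu^2$ on
$\{\rho=s\}$. The set $E_s\triangle B_s$ stays away from the origin, so the divergence theorem
gives $\Gamma(s)\le C\int_{\{\rho=s\}}u^2$. Integrating \eqref{level} over $(a/2,b)$ proves
\eqref{i1}.

By \eqref{loss} we have $\int_Jg\le C\e$, and $\int_0^sg\ge\delta-C\e$ for $s\in J$.
Integrating \eqref{level} over $J$ and using $\Gamma\ge0$ proves \eqref{i2}.

Since $\Delta r=m/r$, the functional in Lemma~\ref{residual} can be written as
\begin{equation}\label{Ru}
\mathcal R(\psi)=\int\Big(\nabla u\cdot\nabla\psi-\frac m{r\rho}\,u\psi\Big).
\end{equation}
Take $\psi=\chi(\rho)^2u$, where $\chi\in C_c^\infty(a,b)$ equals $1$ on $J$. Then
$\|\psi\|_{W^{1,\infty}}\le C$ and $\|\psi\|_{H^1}\le CN$. Moreover
$\nabla u\cdot\nabla\psi\ge\frac12\chi(\rho)^2|\nabla u|^2-Cu^2$ in $U$. So
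Lemma~\ref{residual} gives \eqref{i3}.

Finally, let $\zeta$ be the Lipschitz function that vanishes outside $(a/2,b)$ and has
$\zeta'=1-\frac{b-a/2}{|J|}\mathbf 1_J$ in $(a/2,b)$. Polar coordinates and \eqref{eik} give
\[
0=\int r^{-m}\partial_r\big(\zeta(\rho)u^2\big)
=\int_Ur^{-m}\Big[\zeta'(\rho)u^2\big(1-\tfrac12|\nabla u|^2\big)-\zeta(\rho)\,u\,|\nabla u|^2\Big].
\]
Hence $\int_Ur^{-m}\zeta'(\rho)u^2\le C\eta N^2$, which gives \eqref{i4}.

Combine \eqref{i1}--\eqref{i4}, and absorb the terms $\sqrt\e N$ and $\eta N^2$. We obtain
\begin{equation}\label{key}
N^2\le C\e+C\int_Vu^2 .
\end{equation}
In particular, $N_j\to0$.

\subsection*{Step 4: $N_j^2=O(\e_j)$}
Otherwise, along a subsequence, $N_j>0$ and $\e_j/N_j^2\to0$. Put
$z_j=\mathbf 1_{U_j}u_j/N_j$. A further subsequence converges to some $z$ weakly in
$L^2(\R^n)$, weakly in $H^1_{\rm loc}(U_\infty)$, and strongly in $L^2_{\rm loc}(U_\infty)$. The
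limit vanishes a.e.\ outside $U_\infty$.

The sets $V_j$ lie in a fixed compact subset of $U_\infty$, so \eqref{key} gives $z\ne0$. By
\eqref{eik}, $\|\partial_rz_j\|_{L^1(U_j)}\le N_j/2\to0$. So in $U_\infty$ the function $z$
depends only on $\theta=x/r$.

For a fixed $\psi\in C_c^\infty(\{a<r<b\})$, Lemma~\ref{residual} gives
$\mathcal R_j(\psi)/N_j\to0$. By \eqref{Ru}, it follows that $\Delta z+mz/r^2=0$ in
$\{a<r<b\}$. This means $-\Delta_{\Sp}z=mz$, so $z=e\cdot\theta$ in $U_\infty$ for some
$e\in\R^n$. But \eqref{orth} gives $\int_{U_\infty}z\,\theta=0$. Hence $e=0$, a contradiction.

\subsection*{Step 5: conclusion}
By \eqref{i2} and Step 4, $\delta_j=O(\e_j)$.

Choose $r_1\in(2a/3,3a/4)$ with $\int_{\Sp}|u(r_1\theta)|\,d\theta\le CN$. By Step 1,
$B_{r_1}\subset E_a$. Since $\rho$ is $1$-Lipschitz, $\rho(r\theta)\le r+u(r_1\theta)$ for
$r\ge r_1$. Therefore, for $s\in\{a,R\}$,
\[
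B_s\setminus E_s\subset\{r\theta:\ s-|u(r_1\theta)|\le r<s\}.
\]
As $|E_s|\le|B_s|$, we conclude that $|E_a\triangle B_a|+|D\triangle B_R|\le CN$.

For every $\tau>0$, \eqref{S} and \eqref{loss} give
\[
|K\setminus E_a|\le|D\cap\{a\le\rho\le a+\tau\}|+|K\cap\{\rho>a+\tau\}|
\le\sigma R^m\tau+C\e\,\tau^{-p'}.
\]
Optimizing in $\tau$ gives $|K\setminus E_a|\le C\e^{1/(1+p')}$. Finally,
$|\Omega\triangle A|=2|A\setminus\Omega|$ and
\[
A\setminus\Omega\subset(B_R\setminus D)\cup(K\setminus E_a)\cup(E_a\setminus B_a).
\]
Since $1+p'>2$, we get
$\alpha_j\le CN_j+C\e_j^{1/(1+p')}=O\big(\e_j^{1/(1+p')}\big)$. Thus
$\delta_j+\alpha_j^{1+p'}=O(\e_j)$, which contradicts \eqref{contra}.\qed

\section{Proof of Theorem~\ref{sharp}}

For weights $\gamma,\tilde\gamma$ on $(a,R)$ lying between two fixed positive constants, let
\[
\Lambda(\gamma,\tilde\gamma)=\min_f\
\frac{\sigma\int_a^R\gamma|f'|^ps^m\,ds+\beta\sigma R^m|f(R)|^p}
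{\big(\sigma\int_a^R\tilde\gamma|f|^qs^m\,ds\big)^{p/q}} ,
\]
with the usual convention if $\beta=\infty$. Thus $\Lambda(1,1)=\Lambda$. These minima are
uniformly bounded. The minimizers $f\ge0$ with denominator $1$ are uniformly bounded in
$W^{1,p}(a,R)$, and hence in $L^\infty$. For $\beta<0$ both facts follow from the trace
inequality $|f(R)|^p\le t\|f'\|_p^p+C_t\|f\|_p^p$, valid for all $t>0$.

\smallskip
(i) Choose at least $c\tau^{-m}$ disjoint balls $B_\tau(x_i)$ with $|x_i|=a$. Let
$T_i(\vartheta)$ be the rotation by the angle $\vartheta$ in a fixed $2$-plane containing the
vector $x_i$. Fix a smooth function $\vartheta$ on $[0,1]$ that equals $\pi$ on $[0,\frac12]$
and $0$ near $1$. Define
\[
\Phi(x)=x_i+T_i\big(\vartheta(|x-x_i|/\tau)\big)(x-x_i)\quad\text{in }B_\tau(x_i),
\qquad \Phi(x)=x\quad\text{elsewhere}.
\]
This is a volume preserving diffeomorphism, and its Lipschitz constant is bounded by some
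$L\ge1$ independent of $\tau$. Let $D=B_R$ and $K=\Phi(\overline{B_a})$, so that
$\Omega=\Phi(A)$.

The set $K\cap A$ contains the balls of radius $\tau/8$ centered at $(1+\frac\tau{4a})x_i$. So
$|\Omega\triangle A|\ge c\tau$, and $|\Omega\triangle(A+y)|\ge c\tau-C|y|$ for every $y$. Also
$|\Omega\triangle(A+y)|\ge|(A+y)\setminus B_R|\ge c\min\{|y|,1\}$. Together these give
$\alpha(\Omega)\ge c\tau$.

Pull test functions back by $\Phi$ and average as in \eqref{avg}. This gives
$\lambda(\Omega)\ge\Lambda(\gamma,1)$, where $\gamma=L^{-p}$ on $(a,a+\tau)$ and $\gamma=1$
elsewhere. The normalized minimizer $f$ for $\Lambda(\gamma,1)$ satisfies
\[
\gamma s^m|f'|^{p-1}=|\Lambda(\gamma,1)|\int_a^st^mf^{q-1}\,dt .
\]
So $|f'|^p\le C\tau^{p'}$ on $(a,a+\tau)$. Using $f$ as a test function for $\Lambda$, we get
\[
\Lambda\le\Lambda(\gamma,1)+\sigma\int_a^{a+\tau}|f'|^ps^m\,ds\le\lambda(\Omega)+C\tau^{1+p'} .
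\]

\smallskip
(ii) Let $\{\theta_i\}$ be a maximal $\tau$-separated subset of $\Sp$. Let
$D=\{x: x\cdot\theta_i<\varrho\text{ for all }i\}$, with $\varrho$ chosen so that
$P(D)=P(B_R)$. The radial function of $D$ is $\varrho/(1-\frac12t(\theta)^2)$, where
$t(\theta)=\min_i|\theta-\theta_i|$. We have $t\le\tau$ everywhere, and $t\ge\tau/4$ on a fixed
proportion of the sphere. So
\[
D\subset B_{\varrho(1+C\tau^2)},\qquad |D|\ge(1+c\tau^2)|B_\varrho| .
\]
Monotonicity of the perimeter of convex sets and the isoperimetric inequality now give
$c\tau^2\le R-\varrho\le C\tau^2$. Since $|D|=\varrho P(D)/n=(\varrho/R)|B_R|$, we get
$\delta(D)\ge c\tau^2$.

Let $K=(a'/R)\overline D$, where $a'=a+O(\tau^2)$ is chosen so that $|\Omega|=|A|$. Write
$x=(s/R)\xi$ with $\xi\in\partial D$ and $a'<s<R$. Then
\[
dx=\frac\varrho R\Big(\frac sR\Big)^m\,ds\,d\mathcal H^m(\xi),\qquad
|\partial_sw|\le(1+C\tau^2)|\nabla w| .
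\]
Average over $\xi\in\partial D$ as in \eqref{avg}, and map $(a',R)$ affinely onto $(a,R)$. This
gives $\lambda(\Omega)\ge\Lambda(\gamma,\tilde\gamma)$ with
$\gamma,\tilde\gamma=1+O(\tau^2)$ uniformly. Testing $\Lambda$ with the minimizer for
$\Lambda(\gamma,\tilde\gamma)$ gives $\Lambda\le\lambda(\Omega)+C\tau^2$.\qed

\section{Proofs of Theorem~\ref{nec} and Corollary~\ref{equiv}}

Let $q=p$, and let $\overline H$ be the mean value of $H$ on $\partial D$. The failure of
\eqref{M} means that $\overline H<m/R$. We take for $\Omega$ a thin collar, with a variable
thickness chosen to equalize the eigenvalues of its normal segments.

\subsection{Reduction to segments}
In the normal coordinates $x-t\nu(x)$, $x\in\partial D$, the Jacobian is
$\mathcal J=1-tH(x)+O(t^2)$. Use $y=\int_0^t\mathcal J$ as the normal variable. Then the volume
element is $dy\,d\mathcal H^m(x)$, and
\[
\mathcal J=1-yH(x)+O(y^2),\qquad |\nabla w|\ge\mathcal J|\partial_yw| .
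\]
For a small smooth function $h>0$ on $\partial D$, let $\Omega_h=\{0<y<h(x)\}$. Then
$K=D\setminus\Omega_h$ is diffeomorphic to $\overline D$, and $|\Omega_h|=\int_{\partial D}h$.
Moreover,
\begin{equation}\label{needle}
\lambda(\Omega_h)\ge\inf_{x\in\partial D}\ell_x(h(x)),\qquad
\ell_x(h):=\min_f\frac{\int_0^h\mathcal J^p|f'|^p\,dy+\beta|f(0)|^p}{\int_0^h|f|^p\,dy}.
\end{equation}
Equality holds in \eqref{needle} when $D$ is a ball and $h$ is constant. If $h$ has mean value
$\tau$, then the shell $A$ is the collar of $B_R$ with $h\equiv\tau$. All error terms below are
uniform in $x$.

\subsection{Finite $\beta$}
We claim that, as $h\to0$,
\begin{equation}\label{exp}
\ell_x(h)=\frac\beta h+c_0+c_1h-c_2H(x)h+o(h),
\end{equation}
where $c_0,c_1,c_2$ depend only on $p$ and $\beta$, and $c_2>0$.

Let $f\ge0$ be a minimizer. By the Euler--Lagrange equation, the flux
$\mathcal J^p|f'|^{p-2}f'$ is monotone, with end values $\beta f(0)^{p-1}$ and $0$. So
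$|f'|\le Cf(0)$, and $f=f(0)(1+O(h))>0$. Hence the function
\[
G(\xi)=\frac{\mathcal J^p|f'|^{p-2}f'}{f^{p-1}}\bigg|_{y=h\xi},\qquad 0\le\xi\le1,
\]
is uniformly bounded. Put $\Psi=(p-1)\mathcal J^{-p'}|G|^{p'}$. Then $G'=-h\ell_x-h\Psi$, with
$G(0)=\beta$ and $G(1)=0$. Therefore
\[
\ell_x=\frac\beta h-\int_0^1\Psi,\qquad
G(\xi)=\beta(1-\xi)+h\Big(\xi\int_0^1\Psi-\int_0^\xi\Psi\Big).
\]
The second formula gives $G=\beta(1-\xi)+O(h)$. Substituting this back into it gives
$G=\beta(1-\xi)+hG_1(\xi)+O(h^2)$, where $G_1$ depends only on $p$ and $\beta$. Now use the
first formula, the expansion $\mathcal J^{-p'}=1+p'Hh\xi+O(h^2)$, and the fact that
$t\mapsto|t|^{p'}$ is $C^1$. This proves \eqref{exp}, with
$c_2=p|\beta|^{p'}\int_0^1\xi(1-\xi)^{p'}d\xi$.

Choose $h(x)=\tau-(c_2/\beta)(H(x)-\overline H)\tau^3$, which has mean value $\tau$. By
\eqref{exp},
\[
\ell_x(h(x))=\frac\beta\tau+c_0+c_1\tau-c_2\overline H\tau+o(\tau).
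\]
The same expansion holds for $\lambda(A)$, with $m/R$ in place of $\overline H$. So for small
$\tau$,
\[
\lambda(\Omega_h)-\lambda(A)\ge c_2\big(m/R-\overline H\big)\tau+o(\tau)>0 .
\]

\subsection{The case $\beta=\infty$}
After rescaling, $h^p\ell_x(h)$ is the minimum of
\[
\int_0^1\big(1-pH(x)h\xi+O(h^2)\big)|f'|^p\,d\xi
\qquad\text{subject to}\quad f(0)=0,\quad\int_0^1|f|^p=1 .
\]
For $h=0$ this problem has a minimum $c_0>0$ and a unique nonnegative minimizer $f_0$. As
$h\to0$, the nonnegative minimizers converge to $f_0$ weakly in $W^{1,p}$ with convergence of
norms, hence strongly. Testing each of the two problems with the minimizer of the other gives
\[
h^p\ell_x(h)=c_0-c_2H(x)h+o(h),\qquad c_2=p\int_0^1\xi|f_0'|^p\,d\xi>0 .
\]
Choose $h(x)=\tau-\frac{c_2}{pc_0}(H(x)-\overline H)\tau^2$. Then
$\tau^p\ell_x(h(x))=c_0-c_2\overline H\tau+o(\tau)$. As before,
$\lambda(\Omega_h)>\lambda(A)$ for small $\tau$.

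\subsection{Domains violating \eqref{M}}
Such domains are known \cite{DHMT,G}. We include a short construction. Let $f\not\equiv0$ be a
smooth nondecreasing function on $[0,\infty)$, constant near $0$ and vanishing on $[1,\infty)$.
The graph of $f(|x'|)$, $x'\in\R^m$, bounds the region below it. Two integrations by parts show
that its total mean curvature is
\[
|\mathbb S^{m-1}|\int_0^1\frac{f'^2f''}{1+f'^2}\,s^{m-1}ds
=-(m-1)|\mathbb S^{m-1}|\int_0^1(f'-\arctan f')\,s^{m-2}ds .
\]
This is negative, since $m\ge2$.

Take at least $ck^m$ points $\theta_i\in\Sp$ that are $3/k$-separated. Consider the star-shaped
domain with radial function $k+\sum_if(k|\theta-\theta_i|)$. As $k\to\infty$, each dent
converges smoothly, up to a rigid motion, to the flat one. So each dent contributes at most a
fixed negative amount to $\int H$. The rest of the boundary contributes at most
$m\sigma k^{m-1}$. Thus $\int H<0$ for large $k$. After scaling by $1/k$, the domain is as
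$C^1$-close to the unit ball as we wish, provided $f$ was chosen small in $C^1$. This completes
the proof of Theorem~\ref{nec}.\qed

\begin{proof}[Proof of Corollary~\ref{equiv}]
If (1) holds, Proposition~\ref{nagy} gives \eqref{S} for all mean convex $D$, and
Section~\ref{sec:proof} gives (2). Clearly (2) implies (3). By Theorem~\ref{nec}, (3) implies
(1).
\end{proof}

\end{document}
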